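# Uniform bounds and asymptotics for the moment polynomials of the Riemann zeta function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P_k(x)=\sum_r c_r(k)x^{k^2-r}$ be the polynomial in the full moment conjecture for $\zeta$. For all sufficiently large $k$ and every $0\le r\le k^2$, we prove the upper bound for $|c_r(k)|$ conjectured by Hiary and Rubinstein, with an extra Gaussian saving. We also prove an asymptotic formula for $c_r(k)$ with relative error $O(k^{-2})$ for $r\le\delta k^2$; the previous range was $r\le k^{1-\varepsilon}$. Finally, we find the asymptotics of $P_k(x)$ for $|x|\ge Ck\log k$ and show that a positive proportion of its zeros are non-real.

## 1. Introduction

Conrey, Farmer, Keating, Rubinstein and Snaith [2] conjectured that, for positive integers $k$, the full asymptotics of $\int_0^T|\zeta(\frac12+it)|^{2k}dt$ are given by $\int_0^TP_k(\log\frac t{2\pi})\,dt$. Put $\eta(s)=s\zeta(1+s)$, let $\Delta$ be the Vandermonde determinant, and let $\operatorname{Res}$ be the residue at the origin in all variables. In the form given in [3, §2.1],
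$$
P_k(x)=\frac1{k!^2}\operatorname{Res}\,\frac{\Delta(z,z')\Delta(z)\Delta(z')}{\prod_{i=1}^k(z_iz_i')^{2k}}\,A_k(z,z')\prod_{i,j=1}^k\eta(z_i-z_j')\;e^{\frac x2\sum_i(z_i-z_i')},\tag{1.1}
$$
where
$$
A_k(z,z')=\prod_p\prod_{i,j}(1-p^{-1-z_i+z'_j})\int_{-\pi}^{\pi}\prod_j(1-e^{i\theta}p^{-\frac12-z_j})^{-1}(1-e^{-i\theta}p^{-\frac12+z'_j})^{-1}\frac{d\theta}{2\pi}.
$$
Throughout we write
$$
N=k^2,\qquad P_k(x)=\sum_{r=0}^Nc_rx^{N-r},\qquad a_k=A_k(0,0),\qquad \tau=\frac{c_1}{Nc_0}.
$$

### Previous results

The main theorem of [3] expresses $c_r$ as a sum of $2k\times2k$ determinants. Dehaye [4] replaced these by numbers of skew tableaux. Section 5.1 of [3] leaves open the uniform asymptotics of the $c_r$, and of $P_k(x)$ when $x$ varies with $k$.

The best result I know on these questions is due to Hiary and Rubinstein [9]. They proved that $\tau\sim4k\log k$ and that, for fixed $\varepsilon>0$,
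$$
c_r=c_0\binom Nr\tau^r\big(1+O(r^2/k^2)\big)\qquad(r\le k^{1-\varepsilon}).\tag{1.2}
$$
They also conjectured that
$$
|c_r|\le c_0\binom Nr\tau^r\qquad(0\le r\le N),\tag{1.3}
$$
and checked this for $k\le13$ using the computations of [11]. For the analogous random matrix polynomial, whose zeros are explicit negative integers, they obtained complete asymptotics [8].

### New results

In Theorems 1–4, $k$ is an integer exceeding an absolute constant $k_0$, and all constants are absolute.

**Theorem 1.** For every $0\le r\le k^2$,
$$
|c_r|\le c_0\binom{k^2}r\tau^r\exp\Big(-\frac{r(r-1)}{200k^2}\Big).
$$
In particular (1.3) holds, and $|P_k(x)|\le c_0(|x|+\tau)^{k^2}$ for all $x\in\mathbb C$.

**Theorem 2.** There is $v_0>0$ such that, for all complex $x$ for which $v=\dfrac{\tau}{2(x+\tau)}$ satisfies $|v|<v_0$,
$$
P_k(x)=c_0(x+\tau)^{k^2}\exp\big(k^2f_k(v)+g_k(v)+O(|v|^2k^{-2})\big).
$$
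The functions $f_k$ and $g_k$, defined by (5.1) and (5.6), are holomorphic and $O(|v|^2)$ on this disc. They differ by $O(|v|^2/\log k)$ from functions $f_\infty,g_\infty$ independent of $k$, and
$$
f_\infty(v)=-\frac{v^2}2-\frac{v^3}9-\frac{5v^4}{12}-\frac{49v^5}{150}-\frac{631v^6}{1080}+O(v^7).\tag{1.4}
$$

**Theorem 3.** There is $\delta>0$ with the following property. Put
$$
F(u)=\log(1+u)+f_k\Big(\frac u{2+2u}\Big),\qquad G(u)=g_k\Big(\frac u{2+2u}\Big).
$$
For $1\le r\le\delta k^2$, let $u$ be the solution near $0$ of $uF'(u)=r/k^2$. Then $c_r>0$ and
$$
c_r=c_0\tau^r\,\frac{r^re^{-r}}{r!}\,\frac{e^{k^2F(u)+G(u)}}{u^r\sqrt{1+uF''(u)/F'(u)}}\,\big(1+O(k^{-2})\big).\tag{1.5}
$$
In the same range, with $\kappa_k=-f_k''(0)/4=\frac14+O(1/\log k)$,
$$
c_r=c_0\binom{k^2}r\tau^r\exp\Big(-\kappa_k\frac{r(r-1)}{2k^2}+O\Big(\frac{r^3}{k^4}\Big)\Big).\tag{1.6}
$$

**Theorem 4.** The largest modulus of a zero of $P_k$ is $\asymp k\log k$. For some $c>0$, at least $ck^2$ zeros, counted with multiplicity, satisfy $|\operatorname{Im}x|\ge ck\log k$.

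By Theorems 1 and 3, the main term of (1.2) is asymptotically correct if and only if $r=o(k)$. Theorem 1 also removes the assumption (1.3) from the conditional derivation in [9] of the Farmer–Gonek–Hughes upper bound [6] for $|\zeta(\frac12+it)|$.

These are unconditional statements about $P_k$, and they do not prove the moment conjecture. I have not computed $k_0$ or $\delta$, so (1.3) is not settled here for $k\le k_0$. For $r>\delta k^2$ we obtain only the upper bound.

### Method

We write $P_k$ as an average over a complex $k$-particle log-gas (§2) and estimate the arithmetic factor (§3). We bound this complex average by continuing the Dumitriu–Edelman model [5] to a negative parameter (§4). An algebraic version of the approximate transport method of Bekerman, Figalli and Guionnet [1] then gives Theorems 2–4 (§§5–6). Theorem 1 also needs an energy estimate on Olver's eye-shaped contour [10] (§7). For contour methods applied to log-gases with complex potentials, see Guionnet, Kozlowski and Little [7].

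## 2. A $k$-fold residue

Define a symmetric function of $k$ variables by
$$
R(z)=\frac{\prod_i\eta(z_i)^{2k}}{\prod_{i,j}\eta(z_i-z_j)}\prod_p\frac{\prod_i(1-p^{-1-z_i})^{2k}}{\prod_{i,j}(1-p^{-1-z_i+z_j})}\int_{-\pi}^\pi\frac{\prod_j(1-e^{-i\theta}p^{-\frac12+z_j})}{(1-e^{-i\theta}p^{-\frac12})^{2k}\prod_j(1-e^{i\theta}p^{-\frac12-z_j})}\frac{d\theta}{2\pi}.
$$
The next proposition is a compact form of the formulas in [3, 4]. Its proof is the classical calculus of integration over a Grassmannian.

**Proposition 5.** We have
$$
P_k(x)=\frac{(-1)^{\binom k2}}{k!}\operatorname{Res}\,R(z)\Delta(z)^2\prod_ie^{xz_i}z_i^{-2k}.\tag{2.1}
$$
If $R/a_k=\sum_\lambda d_\lambda s_\lambda$ is the Schur expansion, then
$$
c_r=a_k\prod_{j=0}^{k-1}\frac{j!}{(k+j)!}\ \sum_{|\lambda|=r}d_\lambda\prod_{\square\in\lambda}\frac{k^2-c(\square)^2}{h(\square)},\tag{2.2}
$$
where $c(\square)$ and $h(\square)$ are the content and the hook length.

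*Proof.* Let $\mathcal J\subset\mathbb C[[z,z']]$ be the ideal generated by $\sum_i(z_i^n+z_i'^n)$ for $n\ge1$. The product of a generator with $\Delta(z,z')$ is alternating of degree greater than $\binom{2k}2$, so each of its monomials has an exponent at least $2k$. We may therefore reduce the last three factors of (1.1) modulo $\mathcal J$. Since $\mathcal J$ contains a power of the maximal ideal, congruences pass to coefficientwise limits and integrals.

If $\phi(0)\neq0$, taking logarithms gives
$$
\prod_j\phi(z'_j)\equiv\phi(0)^{2k}\Big/\prod_j\phi(z_j)\pmod{\mathcal J}.
$$
This remains true when the coefficients of $\phi$ depend on $z$. Hence those three factors reduce to $R(z)e^{x\sum z_i}$.

Now write $\Delta(z,z')=\Delta(z)\Delta(z')\prod_{i,j}(z_j'-z_i)$. By degree, only the term $\prod_j z_j'^k$ of the last product contributes to the residue in $z'$. The coefficient of $\prod_j z_j'^{k-1}$ in $\Delta(z')^2$ is $(-1)^{\binom k2}k!$. This proves (2.1).

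Replace $R$ by $s_\lambda$ in (2.1), and put $m_i=k-1+i-\lambda_i$. By Andréief's identity the result is $x^{N-|\lambda|}\det\big(1/(m_i-j+1)!\big)$. The determinant is $0$ if $\lambda_1>k$, and otherwise equals $\Delta(m)/\prod_i m_i!$. For $\lambda=\emptyset$ this is $\prod_{j<k}j!/(k+j)!$. The ratio of the general determinant to this one is
$$
\prod_{i<j}\frac{\lambda_i-\lambda_j+j-i}{j-i}\ \prod_i\frac{(k-1+i)!}{m_i!}=\prod_\square\frac{k+c(\square)}{h(\square)}\ \prod_\square(k-c(\square)),
$$
by the hook-content formula. This proves (2.2). ∎

Set
$$
W(z)=\Delta(z)^2\prod_ie^{kz_i}z_i^{-2k},\qquad\langle F\rangle=\frac{\operatorname{Res}FW}{\operatorname{Res}W},\qquad q_n(z)=\frac1k\sum_iz_i^n.
$$
We also treat $q=(q_1,q_2,\dots)$ as a sequence of independent variables. We write $v\cdot q=(v^nq_n)_n$, and $q_\mu=\prod_j q_{\mu_j}$ for a partition $\mu$. Since $\langle q_\mu\rangle=0$ for $|\mu|>N$, the functional $\langle\cdot\rangle$ is defined on all formal series in $q$.

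Put $\ell=\tau/(2k)$. Substituting $z\mapsto kz/(x+\tau)$ in (2.1) gives
$$
P_k(x)=c_0(x+\tau)^NZ\Big(\frac\tau{2(x+\tau)}\Big),\qquad Z(v)=\big\langle a_k^{-1}R(vz/\ell)\,e^{-2Nvq_1}\big\rangle.\tag{2.3}
$$
Here $Z$ is a polynomial. We will see in §3 that $\tau>0$ for large $k$.

## 3. The arithmetic factor

We use Laplace's method in the following form. Let $\Omega=\{|\operatorname{Re}\theta|<2\pi,\ |\operatorname{Im}\theta|<\frac1{10}\}$.

**Lemma 6.** Let $\phi_0$ range over a compact subset of $H^\infty(\Omega)$. Suppose that $\phi_0'(0)=0$, $\phi_0''(0)<0$, and $\operatorname{Re}\phi_0(\theta)<\operatorname{Re}\phi_0(0)$ for real $0<|\theta|\le\pi$. There is $\epsilon>0$ such that every $\phi$ with $\|\phi-\phi_0\|_\infty\le\epsilon$ has a unique critical point $\theta_*$ near $0$. Moreover, if $\lambda\ge1$, $\|h\|_{H^\infty}\le1$ and $e^{\lambda\phi+h}$ is $2\pi$-periodic, then uniformly
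$$
\int_{-\pi}^\pi e^{\lambda\phi+h}\frac{d\theta}{2\pi}=\frac{e^{\lambda\phi(\theta_*)+h(\theta_*)}}{\sqrt{-2\pi\lambda\phi''(\theta_*)}}\big(1+O(1/\lambda)\big).
$$

*Proof.* Rouché's theorem gives $\theta_*=O(\epsilon)$. Shift the contour to $\theta_*+[-\pi,\pi]$. The quotient
$$
\frac{\phi(\theta_*+t)-\phi(\theta_*)}{t^2}=\int_0^1(1-s)\phi''(\theta_*+st)\,ds
$$
is within $O(\epsilon)$ of the corresponding quotient for $\phi_0$. Its real part is therefore at most a negative constant. The usual Taylor expansion at $t=0$ gives the result. ∎

For $q\in D(\rho):=\{q:|q_n|\le\rho^n\text{ for all }n\}$, define
$$
\alpha(t)=\sum_{n\text{ odd}}\frac{q_nt^n}{n!},\qquad\beta(t)=\sum_{n\ge2\text{ even}}\frac{q_nt^n}{n!},\qquad b_\pm=1-\alpha\pm\beta,
$$
$$
\mathcal M_T(q)=\int_0^T(1-b_+b_-)\frac{dt}t=\int_0^T(2\alpha-\alpha^2+\beta^2)\frac{dt}t.
$$
The Taylor coefficients of $b_\pm$ are dominated by those of $e^{\rho t}$, and $\mathcal M_T(v\cdot q)=\mathcal M_{vT}(q)$.

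Write $\log\eta(s)=\sum_{n\ge1}\eta_ns^n$ and put
$$
Y_p(\theta)=k\sum_{m\ge1}\frac{e^{im\theta}b_+(m\log p)+e^{-im\theta}b_-(m\log p)}{mp^{m/2}},\qquad I_p=\int_{-\pi}^\pi e^{Y_p}\frac{d\theta}{2\pi},
$$
$$
J_p=\sum_{m\ge1}\frac{(b_+b_-)(m\log p)}{mp^m},\qquad K=\sum_{n\ge1}(-1)^n\eta_n(b_+b_-)^{(n)}(0),
$$
$$
\mathcal R(q)=e^{NK}\prod_pI_pe^{-NJ_p}.
$$
When $q=q(z)$ we have $kb_+(t)=\sum_i e^{-tz_i}$ and $kb_-(t)=2k-\sum_i e^{tz_i}$. Expanding logarithms shows that $\mathcal R(q(z))=R(z)$. In particular $\mathcal R(0)=a_k$.

**Lemma 7.** Let $k$ be large.

(a) For $q\in D(1/\log k)$,
$$\log|\mathcal R(q)/a_k|\le N\operatorname{Re}\mathcal M_{2\log k}(q)+O(N/\log k).$$

(b) There is an absolute $A_0>0$ such that, on $D(A_0/\log k)$, we have $\mathcal R\ne0$ and
$$\log(\mathcal R(q)/a_k)=N\mathcal M_{2\log k}(q)+O(N/\log k).$$

*Proof.* Let $q\in D(\rho)$, where $\rho=A/\log k$ and $A\le1$. Since $|(b_+b_-)^{(n)}(0)|\le(2\rho)^n$, we have $K=O(\rho)$.

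*Large primes.* For $p>N$ put $\varpi=p^{-1/2+\rho}$, so that $k\varpi\le e^2$. The $m$-th term of $Y_p$ is $O(k\varpi^m)$, and $NJ_p=O(k^2\varpi^2)$. The $\theta$-means of $Y_p$, $Y_p^2/2$ and $Y_p^3$ are respectively $0$, $NJ_p+O(k^2\varpi^4)$ and $O(k^3\varpi^4)$. Hence
$$
I_pe^{-NJ_p}=1+O(k^4p^{-2+4\rho}).
$$
Take $y$ to be a large absolute multiple of $N$, so that the error term is at most $\frac12$ for $p>y$. By Chebyshev's bound, these primes contribute $O(N/\log k)$ to $\log(\mathcal R(q)/\mathcal R(0))$.

*The terms $J_p$ for $p\le y$.* The terms with $m\ge2$ contribute $O(\rho)$ to $\sum_p(J_p(0)-J_p(q))$. The function $\psi(t)=(1-b_+b_-)/t$ satisfies $\psi\ll\rho$ and $\psi'\ll\rho^2$ on $[0,3\log k]$. Mertens' theorem and partial summation give
$$
\sum_{p\le y}(J_p(0)-J_p(q))=\sum_{p\le y}\frac{\log p}p\psi(\log p)+O(\rho)=\mathcal M_{2\log k}(q)+O(1/\log k).
$$

*The terms $I_p$ for $p\le y$.* Here $p^\rho\ll1$, so $Y_p\ll k/\sqrt p$. Also $I_p(0)\ge1$ by Jensen's inequality. Thus
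$$
\log|I_p(q)/I_p(0)|\le Ck/\sqrt p.\tag{3.1}
$$
Since $\sum_{p\le y}k/\sqrt p\ll N/\log k$, this proves (a).

For (b), write $Y_p=\lambda\phi$ with $\lambda=k/\sqrt p$. At $q=0$, the function $\phi$ is
$$
\phi_0(\theta)=2\sum_{m\ge1}\frac{\varepsilon^{m-1}\cos m\theta}m,\qquad\varepsilon=p^{-1/2}.
$$
Its derivative is $-2\sin\theta/(1-2\varepsilon\cos\theta+\varepsilon^2)$, so the family $0\le\varepsilon\le2^{-1/2}$ satisfies the hypotheses of Lemma 6. On $\Omega$,
$$
|\phi-\phi_0|\le2\sum_{m\ge1}\frac{e^{m/10}(p^{m\rho}-1)}{mp^{(m-1)/2}}\ll A.
$$
For small $A$, Lemma 6 shows that $I_p\ne0$ when $\lambda$ exceeds an absolute constant $\lambda_0$. When $\lambda\le\lambda_0$ and $A$ is small enough, we have $|\operatorname{Im}Y_p|<\pi/2$ on the real line, so again $I_p\ne0$.

Thus all these $I_p$ are nonzero on $D(2A_0/\log k)$ for some $0<A_0\le\frac12$. For $q\in D(A_0/\log k)$, apply the Borel–Carathéodory inequality to $s\mapsto\log(I_p(s\cdot q)/I_p(0))$ on $|s|\le2$. With (3.1), this gives $\log(I_p(q)/I_p(0))\ll k/\sqrt p$, which proves (b). ∎

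By (b) and Cauchy's inequality,
$$
[q_\mu]\big(N^{-1}\log(\mathcal R/a_k)-\mathcal M_{2\log k}\big)\ll(\log k/A_0)^{|\mu|}/\log k.
$$
By (2.2), $d_{(1)}=\tau$, so the coefficient of $q_1$ in $N^{-1}\log(\mathcal R/a_k)$ is $\tau/k$. Taking $\mu=(1)$ gives $\tau=4k\log k+O(k)$, that is, $\ell=2\log k+O(1)$.

Define
$$
\Phi_k(q)=N^{-1}\log\big(\mathcal R(\ell^{-1}\cdot q)/a_k\big)-2q_1,\qquad\Phi_\infty(q)=\mathcal M_1(q)-2q_1.
$$
These series have real coefficients and involve only $q_\mu$ with $|\mu|\ge2$. The estimates above give
$$
Z(v)=\langle e^{N\Phi_k(v\cdot q)}\rangle,\qquad|[q_\mu]\Phi_\infty|\le2,\qquad|[q_\mu](\Phi_k-\Phi_\infty)|\le\frac{C^{|\mu|}}{\log k}.\tag{3.2}
$$
For $|v|\le\frac12$ and $|z_i|\le2$, part (a) gives
$$
\log\big|a_k^{-1}R(vz/\ell)e^{-2Nvq_1(z)}\big|\le N\operatorname{Re}\Phi_\infty(v\cdot q(z))+O(N/\log k).\tag{3.3}
$$

## 4. Two properties of the functional

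Define
$$
S_1=q_1-1,\qquad S_n=q_n+\sum_{\substack{a+b=n-1\\a,b\ge1}}q_aq_b\quad(n\ge2),\qquad L_n=\sum_{m\ge1}m\,q_{m+n-1}\frac\partial{\partial q_m}\quad(n\ge1).
$$
With $p_a=\sum_i z_i^a$ and $p_0=k$, we have
$$
\frac1W\sum_i\partial_i(z_i^nW)=\sum_{a=0}^{n-1}p_ap_{n-1-a}+kp_n-2kp_{n-1}=NS_n.
$$
A derivative has residue zero, so we obtain the loop equations
$$
\langle NS_nF+L_nF\rangle=0\qquad(n\ge1)\tag{4.1}
$$
for every formal series $F(q)$. We write $q^\circ=(1,0,-1,0,2,\dots)$ for the unique solution of $S_1=S_2=\dots=0$.

The functional $\langle\cdot\rangle$ is not positive. The following bound replaces positivity.

**Lemma 8.** For all $k\geq1$ and all partitions $\mu$, we have $|\langle q_\mu\rangle|\le36^{|\mu|}$.

*Proof.* Let $B$ be the lower bidiagonal $k\times k$ matrix with $B_{ii}^2=X_i$ and $B_{i+1,i}^2=Y_i$. For a symmetric polynomial $F$, let $F^\#(X,Y)$ be its value at the eigenvalues of $BB^T$.

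The elementary symmetric function $e_j^\#$ is the sum of the squares of the $j\times j$ minors of $B$. Each minor has at most one nonzero term, so $e_j^\#$ is a polynomial of degree at most one in each $X_i$ and $Y_i$. If $F$ has degree less than $2k$ in each variable, then it has total degree less than $2k$ in the $e_j$. In that case $F^\#$ has degree less than $2k$ in each variable.

We use the following theorem of Dumitriu and Edelman [5]. Let $M\ge k$, and let $X_i,Y_i$ be independent gamma variables with shapes $M-i+1$ and $k-i$. Then the eigenvalues of $BB^T$ have density proportional to $\Delta(z)^2\prod_i z_i^{M-k}e^{-z_i}$ on $(0,\infty)^k$.

Using rising factorials, define linear functionals by
$$
\Lambda_M\Big(\prod z_i^{m_i}\Big)=\prod(M-k+1)_{m_i},\qquad\Lambda_M'\Big(\prod X_i^{m_i}Y_i^{n_i}\Big)=\prod(M-i+1)_{m_i}(k-i)_{n_i}.
$$
The theorem says that $\Lambda_M(\Delta^2F)=\Lambda_M(\Delta^2)\Lambda'_M(F^\#)$. This is a polynomial identity in $M$, so it holds at $M=-k$. Since
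$$
\frac{\operatorname{Res}z^{m-2k}e^{kz}}{\operatorname{Res}z^{-2k}e^{kz}}=(-k)^{-m}(1-2k)_m,
$$
it follows that $\langle F\rangle=(-k)^{-d}\Lambda'_{-k}(F^\#)$ for $F$ homogeneous of degree $d$.

For $n<2k$, the $n$-th moment $\gamma_n$ of any single variable under $\Lambda'_{-k}$ satisfies $|\gamma_n|\le(3k)^n$. Therefore
$$
\Big(1+2\operatorname{Re}\sum_{n=1}^{2k-1}\gamma_n(9k)^{-n}e^{-in\theta}\Big)\frac{d\theta}{2\pi}
$$
is a probability measure, and under it $9ke^{i\theta}$ has these same moments. So, on polynomials of degree less than $2k$ in each variable, $\Lambda'_{-k}$ is an expectation over independent complex variables of modulus $9k$. For such values, $\|BB^T\|\le(2\sqrt{9k})^2=36k$.

Apply this to the average of the permutations of a monomial $z^m$ with all $m_i<2k$. We get $|\langle z^m\rangle|\le36^{|m|}$. If some $m_i\ge2k$, then $\langle z^m\rangle=0$. Finally, $q_\mu$ is a convex combination of monomials of degree $|\mu|$. ∎

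## 5. Proof of Theorem 2

**Proposition 9.** For each $B\ge1$ there is $v_0>0$ with the following property. Let $\Phi$ be a series in the $q_\mu$ with $|\mu|\ge2$, satisfying $|[q_\mu]\Phi|\le B^{|\mu|}$, and put $\Phi^v(q)=\Phi(v\cdot q)$. There are holomorphic functions $f,g=O_B(|v|^2)$ on $|v|<v_0$, depending only on $\Phi$, such that for every $k$,
$$
\langle e^{N\Phi^v}\rangle=\exp\big(Nf(v)+g(v)+O_B(|v|^2/N)\big).
$$
If $\Phi$ depends holomorphically on a parameter, so do $f$ and $g$. Moreover,
$$
vf'(v)=1-q_1^*(v),\quad\text{where }q^*(v)\text{ solves }\ S_n+L_n\Phi^v=0\quad(n\ge1).\tag{5.1}
$$

The equations (5.1) determine the Taylor coefficients of $q^*$ recursively, by induction on the order in $v$ and then on $n$.

*Proof.* Implied constants may depend on $B$.

*Step 1: norms.* For $\rho\ge200$, put $\omega_n=\omega_n(\rho)=\rho^n/n^2$ and
$$
\|F\|_\rho=\sum_\mu|[q_\mu]F|\prod_j\omega_{\mu_j}.
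$$
This is a Banach algebra norm. By Lemma 8, $|\langle F\rangle|\le\|F\|_{200}$. From
$$
\|L_nq_\mu\|_\rho\le\rho^{n-1}\sum_j\frac{\mu_j^3}{(\mu_j+n-1)^2}\,\|q_\mu\|_\rho\le\rho^{n-1}\min\Big(|\mu|,\frac{|\mu|^3}{n^2}\Big)\|q_\mu\|_\rho
$$
we obtain, for $\rho<\rho'$,
$$
\|L_nF\|_\rho\le\frac{\rho^n}{\rho'-\rho}\|F\|_{\rho'},\qquad\|L_nF\|_\rho\ll\omega_n(\rho)\|F\|_{3\rho/2}.\tag{5.2}
$$
For $n\ge3$ we have $\sum_{a+b=n-1}(ab)^{-2}\le4\zeta(2)/(n-1)^2\le15/n^2$. Hence $\|S_n-q_n\|_\rho\le15\omega_n/\rho$ for all $n$.

For small $|s|$ we have $\|\Phi^s\|_{2400}\ll|s|^2$ and $\|\partial_s\Phi^s\|_{2400}\ll|s|$. So, if $v_0$ is small, then for $|s|\le v_0$ and $200\le\rho\le1600$,
$$
T_n^s:=S_n+L_n\Phi^s=q_n+E_n^s,\qquad\|E_n^s\|_\rho\le\omega_n/10.
$$
The map $q\mapsto(-E_n^s(q))_n$ is then a contraction of the ball $\sup_n|q_n|/\omega_n(200)\le\frac12$. Its fixed point $q^*(s)$ is holomorphic in $s$, and $q^*(0)=q^\circ$.

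*Step 2: division.* Let $\pi_nq_\mu=q_\mu/q_n$ if $n$ is the largest part of $\mu$, and $\pi_nq_\mu=0$ otherwise. Then
$$F=F(0)+\sum_n q_n\pi_nF,\qquad \sum_n\omega_n\|\pi_nF\|_\rho\le\|F\|_\rho.$$
The operator $\mathcal K=\sum_n E_n^s\pi_n$ has norm at most $\frac1{10}$. Apply this decomposition to $\tilde F=(1+\mathcal K)^{-1}F$, and put $c=\tilde F(0)$ and $G_n=\pi_n\tilde F$. We get
$$
F=c+\sum_nT_n^sG_n,\qquad|c|+\sum_n\omega_n\|G_n\|_\rho\le2\|F\|_\rho.\tag{5.3}
$$
Evaluating at $q^*(s)$ shows that $c=F(q^*(s))$.

*Step 3: transport.* Apply (5.3) with $\rho=1600$ to write
$$
\partial_s\Phi^s=f'(s)+\sum_nT_n^sG_n^s.\tag{5.4}
$$
Together with $f(0)=0$, this defines $f$, and $f(s)=O(|s|^2)$. Since $s\partial_s\Phi^s=L_1\Phi^s$, the equation $T_1^s(q^*(s))=0$ gives (5.1).

Fix $v$, and let $s$ run over the segment $[0,v]$. By (5.3) and $n^2\le4^n$, we have $\sum_n400^n\|G_n^s\|_{1600}\le\epsilon$ for some $\epsilon\ll|v|$. Put
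$$\mathcal D_s=\sum_n G_n^sL_n,\qquad H_s=\sum_n L_nG_n^s.$$
By (5.2),
$$
\|H_s\|_{400}\le\epsilon,\qquad\|\mathcal D_sF\|_\rho\le\frac\epsilon{\rho'-\rho}\|F\|_{\rho'}\qquad(200\le\rho<\rho'\le400).
$$
We solve $\partial_s\Psi_s=\mathcal D_s\Psi_s+H_s$ with $\Psi_v=0$ by iteration, as in Ovsyannikov's theorem:
$$
\Psi_s=\sum_{j\ge0}\int_v^sds_0\int_v^{s_0}ds_1\cdots\int_v^{s_{j-1}}ds_j\ \mathcal D_{s_0}\cdots\mathcal D_{s_{j-1}}H_{s_j}.\tag{5.5}
$$
Dividing $[300,400]$ into $j$ equal steps bounds the $300$-norm of the $j$-th term by
$$
\frac{|v|^{j+1}}{(j+1)!}\Big(\frac{\epsilon j}{100}\Big)^j\epsilon\le(\epsilon|v|)^{j+1}.
$$
For small $v_0$ the series therefore converges, $\|\Psi_s\|_{300}\ll|v|^2$, and the differential equation holds in the $200$-norm.

Let $\Theta_s=\exp(N\Phi^s-Nf(s)+\Psi_s)$. The loop equation (4.1) with $F=G_n^s\Theta_s$ reads
$$
\big\langle(NT_n^sG_n^s+L_nG_n^s+G_n^sL_n\Psi_s)\Theta_s\big\rangle=0.
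$$
Sum over $n$; the sum converges in the $200$-norm. By (5.4) and the equation for $\Psi_s$, the result is $\partial_s\langle\Theta_s\rangle=0$. Hence
$$
\langle e^{N\Phi^v}\rangle=e^{Nf(v)}\langle e^{\Psi_0}\rangle.
$$

*Step 4: the remaining average.* The series $\Psi_0$ depends holomorphically on $v$. Define
$$
g(v)=\Psi_0(q^\circ).\tag{5.6}
$$
Apply (5.3) with $s=0$ and $\rho=300$ to $F=e^{\Psi_0}-1$, whose norm is $O(|v|^2)$. By (4.1) and the second bound in (5.2),
$$
\langle e^{\Psi_0}\rangle=e^{g(v)}-N^{-1}\sum_n\langle L_nG_n\rangle=e^{g(v)}+O(|v|^2/N).
$$
This proves the formula. All the constructions converge uniformly, so they preserve holomorphic dependence on a parameter. ∎

*Proof of Theorem 2.* By (3.2), Proposition 9 applies with an absolute $B$ to the family
$$\Phi_\infty+w(\log k)(\Phi_k-\Phi_\infty),\qquad |w|\le1.$$
The values $w=1/\log k$ and $w=0$ define $f_k,g_k$ and $f_\infty,g_\infty$. Equation (2.3) gives the formula for $P_k$. Schwarz's lemma in $w$ gives the differences $O(|v|^2/\log k)$.

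It remains to verify (1.4). The series $\Phi_\infty$ is unchanged when all the even-indexed variables change sign. The contraction in Step 1 therefore preserves the subspace on which they vanish, so $q_2^*=q_4^*=\dots=0$. On that subspace,
$$
\Phi_\infty^v=-\frac{v^2q_1^2}2+\frac{v^3q_3}9-\frac{v^4q_1q_3}{12}+\frac{v^5q_5}{300}-v^6\Big(\frac{q_3^2}{216}+\frac{q_1q_5}{360}\Big)+O(v^7).
$$
The equations (5.1) for $n=1,3,5$ are
$$
q_1=1+v^2q_1^2-\frac{v^3}3q_3+\frac{v^4}3q_1q_3-\frac{v^5}{60}q_5+v^6\Big(\frac{q_3^2}{36}+\frac{q_1q_5}{60}\Big)+O(v^7),
$$
$$
q_3=-q_1^2+v^2q_1q_3-\frac{v^3}3q_5+O(v^4),\qquad q_5=-2q_1q_3+O(v^2).
$$
They give $q_5^*=2+O(v^2)$, $q_3^*=-1-3v^2-\frac43v^3+O(v^4)$, and
$$
q_1^*=1+v^2+\frac13v^3+\frac53v^4+\frac{49}{30}v^5+\frac{631}{180}v^6+O(v^7).\tag{5.7}
$$
Now (1.4) follows from (5.1). ∎

## 6. Coefficients and zeros

*Proof of Theorem 3.* Put $u=\tau/x$ in Theorem 2. On a fixed disc about $0$,
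$$
\sum_r\frac{c_r}{c_0\tau^r}u^r=e^{NF(u)+\tilde G(u)},\qquad\tilde G=G+O(|u|^2/N).
$$
Here $F=u+O(u^2)$ and $\tilde G=O(u^2)$ are holomorphic and have real Taylor coefficients. For $r\ge1$ and an independent small complex parameter $y$, put
$$
\mathcal C_r(y)=\int_{-\pi}^\pi\exp\big(r\phi_y(\theta)+\tilde G(ye^{i\theta})\big)\frac{d\theta}{2\pi},\qquad\phi_y(\theta)=\frac{F(ye^{i\theta})}y-i\theta.
$$
Then $\mathcal C_r(0)=r^r/r!$, and $\mathcal C_r(y)=y^rc_r/(c_0\tau^r)$ at $y=r/N$.

Since $\phi_y=e^{i\theta}-i\theta+O(|y|)$, Lemma 6 applies on a fixed disc in $y$. At the critical point, $u=ye^{i\theta_*}$ satisfies $uF'(u)=y$, and $-\phi_y''(\theta_*)=1+uF''(u)/F'(u)$.

Let $E_r(y)$ be the ratio of $\mathcal C_r(y)$ to the main term in Lemma 6. It is holomorphic and equal to $1+O(1/r)$. Also
$$E_r(0)=\sqrt{2\pi r}\,r^re^{-r}/r!\ge0.9.$$
Schwarz's lemma gives $E_r(y)=E_r(0)(1+O(|y|/r))$. At $y=r/N$, this is (1.5).

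Define $\mathcal C_r^0$ in the same way, using $\log(1+u)$ and $0$ in place of $F$ and $\tilde G$. Then $\mathcal C_r^0(y)=y^r\binom Nr$ at $y=r/N$. By the preceding estimates, both $\mathcal C_r$ and $\mathcal C_r^0$ are nonzero on a smaller fixed disc. On that disc, $\log(\mathcal C_r/\mathcal C_r^0)$ is holomorphic, is $O(r)$, is real for real $y$, and vanishes at $0$.

Since $F(u)-\log(1+u)=-\kappa_ku^2/2+O(u^3)$, the derivative of this logarithm at $0$ is
$$
-\frac{\kappa_kr}2\,\frac{[w^{r-2}]e^{rw}}{[w^r]e^{rw}}=-\frac{\kappa_k(r-1)}2.
$$
Hence $\log(\mathcal C_r/\mathcal C_r^0)=-\kappa_k(r-1)y/2+O(r|y|^2)$. Taking $y=r/N$ gives (1.6) and $c_r>0$. ∎

*Proof of Theorem 4.* Let $x_1,\dots,x_N$ be the zeros, and put $\xi_j=2(x_j+\tau)/\tau$. Theorem 2 gives $|\xi_j|\le1/v_0$, while the mean of the $x_j$ is $-\tau$. This proves the first assertion.

We have $Z(v)=\prod_j(1-v\xi_j)$, so
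$$
\sum_{n\ge0}v^n\frac1N\sum_j\xi_j^n=1-\frac{vZ'(v)}{NZ(v)}\longrightarrow1-vf_\infty'(v).
$$
The limiting moments of the $\xi_j$ are therefore the coefficients in (5.7). For $Q(\xi)=\xi^3-\xi^2-\xi+1$, we obtain
$$
\frac1N\sum_jQ(\xi_j)^2\longrightarrow\frac{631}{180}-2\cdot\frac{49}{30}-\frac53+\frac43-1+1=-\frac{17}{180}.
$$
On $|\xi|\le1/v_0$ we have $\operatorname{Re}\big(Q(\xi)^2\big)\ge-C|\operatorname{Im}\xi|$. Hence $N^{-1}\sum_j|\operatorname{Im}\xi_j|\gg1$. Since the $\xi_j$ are bounded, the second assertion follows. ∎

## 7. Proof of Theorem 1

To reach all $r$, we must bound $Z(v)$ on the whole disc $|v|\le\frac12$.

### 7.1 The contour

With the principal square root $s=\sqrt{z^2+4}$, put
$$
h(z)=\operatorname{Re}s+\log\Big|\frac{s-2}{s+2}\Big|=\operatorname{Re}s+2\log\Big|\frac z{2+s}\Big|.
$$
This function is even, invariant under conjugation, and continuous on $\mathbb C\setminus\{0\}$, with $h(\pm2i)=0$. Away from the branch cuts it is locally the real part of a function with derivative $s/z$. In polar coordinates $z=te^{i\theta}$, therefore,
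$$t\partial_th=\operatorname{Re}s,\qquad\partial_\theta h=-\operatorname{Im}s.$$

The second identity shows that $h\ge0$ on $|z|=2$. The first shows that $h$ increases strictly from $-\infty$ along each radius of this disc. Thus
$$
\Gamma=\{z:|z|\le2,\ h(z)=0\}
$$
is a Jordan curve surrounding $0$, analytic away from $\pm2i$. Near those two points, $h$ is the real part of the analytic function $s-2\operatorname{artanh}(s/2)$ of $s$, so $\Gamma$ is rectifiable.

Put $H=|h|$ for $\operatorname{Re}z\ge0$ and $H=-h$ for $\operatorname{Re}z\le0$. Define
$$
V(z)=\operatorname{Re}z-2\log|z|,\qquad U=\tfrac12(H-V).
$$
On $|z|>2$, the function $H$ is given by the first expression for $h$, with $s$ replaced by $s_\infty=z\sqrt{1+4/z^2}$. So $U$ is harmonic there, and $U=\log|z|+o(1)$ at infinity.

Near the open segment $(-2i,2i)$ we have $H=-h$. So $U$ is harmonic there too, including at $0$, where $U(0)=2\log2-1$. In the left half-plane $H$ is harmonic. In the right half-plane it is subharmonic, and harmonic off $\Gamma$. The points $\pm2i$ are removable by continuity.

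Thus $U$ is continuous and subharmonic on $\mathbb C$, and harmonic off $\Gamma$. By the Riesz representation theorem,
$$
U(z)=\int\log|z-w|\,d\mu_0(w)
$$
for a probability measure $\mu_0$ on $\Gamma$. Since $H=0$ on $\Gamma$, we have $V=-2U$ there.

Differentiating $U$ at infinity shows that $\mathcal Q=\sum_{n\ge1}z^{-n}\int w^nd\mu_0$ equals $(s_\infty-z)/2$. It satisfies $z\mathcal Q+\mathcal Q^2=1$, which is the system $S_n=0$. Hence $\int w^nd\mu_0=q_n^\circ$, and in particular $|q_n^\circ|\le2^n$.

Write $\mathcal E(\mu,\nu)=-\iint\log|z-w|\,d\mu\,d\nu$ and $\mathcal E(\mu)=\mathcal E(\mu,\mu)$. Then
$$
\mathcal E(\mu_0)=\tfrac12\int V\,d\mu_0=\tfrac12-U(0)=\tfrac32-2\log2.
$$
On the other hand, the proof of Proposition 5 gives $|\operatorname{Res}W|=k!\prod_{i,j=1}^k\frac k{i+j-1}$. Comparing its logarithm with $-N\int_0^1\!\int_0^1\log(a+b)\,da\,db$, we get
$$
\log|\operatorname{Res}W|=N\mathcal E(\mu_0)+o(N).\tag{7.1}
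$$

**Lemma 10.** Let $\rho=2+2/k$. Uniformly for $z\in\Gamma^k$,
$$
\log\Big|\frac{W(z)}{\operatorname{Res}W}\Big|\le-N\sum_{n\ge1}\frac{|q_n(z)-q_n^\circ|^2}{n\rho^{2n}}+o(N).
$$

*Proof.* Let $\mu$ be the average of the uniform probability measures on the circles of radius $1/k$ about the $z_i$. Its holomorphic moments are $q_n(z)$. By subharmonicity,
$$\sum_{i\ne j}\log|z_i-z_j|\le-N\mathcal E(\mu)+k\log k.$$
By continuity of $U$,
$$k\sum_i V(z_i)=-2k\sum_i U(z_i)=2N\mathcal E(\mu,\mu_0)+o(N).$$
Adding these and putting $\nu=\mu-\mu_0$, we get
$$
\log|W|\le N\mathcal E(\mu_0)-N\mathcal E(\nu)+o(N).
$$

Let $\nu_n=q_n(z)-q_n^\circ$. Let $\sigma$ be the signed measure $\pi^{-1}\operatorname{Re}\big(\sum_n\nu_n\rho^{-n}e^{-in\theta}\big)d\theta$ on the circle of radius $\rho$. For $|w|\le\rho$,
$$-\int\log|w-w'|\,d\sigma(w')=\operatorname{Re}\sum_n \frac{w^n\overline{\nu_n}}{n\rho^{2n}}.$$
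Therefore $\mathcal E(\sigma)=\mathcal E(\sigma,\nu)=\sum_n|\nu_n|^2/(n\rho^{2n})$.

A compactly supported signed measure of total mass zero and finite energy has nonnegative energy [12, Lemma I.1.8]. Hence $0\le\mathcal E(\nu-\sigma)=\mathcal E(\nu)-\mathcal E(\sigma)$. Together with (7.1), this proves the lemma. ∎

### 7.2 An explicit inequality

**Lemma 11.** For $|v|\le\frac12$ and $q\in D(2)$,
$$
\operatorname{Re}\Phi_\infty(v\cdot q)-\sum_{n\ge1}\frac{|q_n-q_n^\circ|^2}{n4^n}\le|v|-\operatorname{Re}v-\frac{|v|^2}{30}.
$$

*Proof.* We may assume that the sum is finite and that $v=ae^{i\theta}$ with $0<a\le\frac12$. Write the sum as
$$\tfrac14|q_1-1|^2+D_1^2+D_2^2,$$
where $D_1^2$ collects the odd $n\ge3$ and $D_2^2$ collects the even $n$. With $\gamma(t)=\alpha(t)-q_1t$,
$$
\Phi_\infty(v\cdot q)=-\frac{v^2q_1^2}2+\int_0^v\big(2\gamma-2q_1t\gamma-\gamma^2+\beta^2\big)\frac{dt}t.
$$

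*The even variables.* For $|t|\le\frac12$, Cauchy–Schwarz gives
$$|\beta(t)|^2\le16|t|^4D_2^2\sum_{n\ge2\text{ even}}\frac n{n!^2}\le16|t|^4D_2^2.$$
So the $\beta^2$ term contributes at most $4a^4D_2^2\le D_2^2$.

*The odd variables with $n\ge3$.* We have
$$
\sum_{n\ge3}\frac{|q_n^\circ|2^{3-n}}{n!}\le\frac16+\frac1{240}+8\sum_{n\ge7}\frac1{n!}<\frac15,\qquad\sum_{n\ge3\text{ odd}}\frac n{n!^2}<0.09.
$$
By Cauchy–Schwarz, $|\gamma(t)|\le b|t|^3$ for $|t|\le\frac12$, where $b=\frac15+\frac{12}5D_1$. The terms involving $\gamma$ contribute at most
$$
\tfrac23ba^3+\tfrac12|q_1|ba^4+\tfrac16b^2a^6\le\tfrac1{32}a^2|q_1|^2+\tfrac23ba^3+\tfrac{13}6b^2a^6.
$$
Write $D_1=ad$. Then $ba\le\frac1{10}+\frac35d$, and so
$$
\tfrac23ba^3+\tfrac{13}6b^2a^6-D_1^2\le a^2\Big(\tfrac23\big(\tfrac1{10}+\tfrac35d\big)+\tfrac{13}{24}\big(\tfrac1{10}+\tfrac35d\big)^2-d^2\Big).
$$
The bracket equals $\frac{173}{2400}+0.465d-0.805d^2$, which is less than $0.14$ for all $d$.

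*The variable $q_1$.* Write $e^{i\theta}q_1=y_1+iy_2$. The remaining terms are
$$
\operatorname{Re}\Big(-\frac{v^2q_1^2}2\Big)+\frac{a^2|q_1|^2}{32}-\frac{|q_1-1|^2}4=-\frac{15a^2y_1^2}{32}-\frac{(y_1-\cos\theta)^2}4+\frac{17a^2y_2^2}{32}-\frac{(y_2-\sin\theta)^2}4.
$$
For $\lambda<\frac14$ we have $\max_y\big(\lambda y^2-\frac14(y-c)^2\big)=\lambda c^2/(1-4\lambda)$. Since $a\le\frac12$, these terms are therefore at most
$$a^2\Big(-\frac{15}{47}\cos^2\theta+\frac{17}{15}\sin^2\theta\Big).$$
Subtracting $|v|-\operatorname{Re}v\ge2a^2(1-\cos\theta)$ leaves at most
$$
a^2\Big(-\frac{13}{15}+2\cos\theta-\frac{1024}{705}\cos^2\theta\Big)\le a^2\Big(-\frac{13}{15}+\frac{705}{1024}\Big)<-0.178a^2.
$$
Finally, $0.14-0.178<-\frac1{30}$. ∎

### 7.3 Completion of the proof

We claim that, uniformly for $|v|\le\frac12$,
$$
N^{-1}\log|Z(v)|\le|v|-\operatorname{Re}v-\frac{|v|^2}{30}+o(1).\tag{7.2}
$$
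The function $R(vz/\ell)$ is holomorphic near the polydisc $|z_i|\le2$. We may therefore compute the residue in (2.3) on $\Gamma^k$, whose measure is $e^{O(k)}$. Bound the integrand by (3.3) and Lemma 10.

Suppose (7.2) fails by a fixed amount along a sequence of pairs $(k,v)$ with $k\to\infty$. For each pair choose $z\in\Gamma^k$ maximizing the modulus of the integrand. Pass to a subsequence on which $v$ converges and $q(z)$ converges coordinatewise in $D(2)$. The function $\Phi_\infty(v\cdot q)$ is continuous under this convergence. By Fatou's lemma, the limit point violates Lemma 11. This proves (7.2).

Let
$$\Pi(X)=\frac{P_k(\tau X)}{c_0\tau^N}=(1+X)^NZ(v),\qquad 2v=\frac1{1+X}.$$
We show that, uniformly for $X\in\mathbb C$,
$$
|\Pi(X)|\le(1+|X|)^N\exp\Big(-\frac N{120(1+|X|)^2}+o(N)\Big).\tag{7.3}
$$
We use the inequality $t/2\le\log(1+t)$ for $0\le t\le2$.

If $|1+X|\ge1$, then $|v|\le\frac12$ and
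$$
|v|-\operatorname{Re}v\le\log(1+|2v|-\operatorname{Re}2v)\le\log(|2v|+|1-2v|)=\log\frac{1+|X|}{|1+X|}.
$$
So (7.2) gives (7.3) in this region.

On the circle $|1+X|=1$ we have $|v|-\operatorname{Re}v=-\frac12\operatorname{Re}X$. There (7.2) says that
$$|\Pi(X)e^{NX/2}|\le e^{-N/120+o(N)}.$$
By the maximum principle this also holds inside the circle. There $|X|\le2$, so $|e^{-X/2}|\le1+|X|$, and (7.3) follows again.

The coefficient of $X^{N-r}$ in $\Pi$ is $c_r/(c_0\tau^r)$. For $1\le r<N$, apply Cauchy's inequality on $|X|=(N-r)/r$. For $r=N$, evaluate at $X=0$. Since
$$\frac{N^N}{r^r(N-r)^{N-r}}\le(N+1)\binom Nr,$$
we obtain, uniformly in $r$,
$$
|c_r|\le c_0\binom Nr\tau^r\exp\Big(-\frac{r^2}{120N}+o(N)\Big).\tag{7.4}
$$

For $r=0,1$, Theorem 1 is an equality. By (1.6), there is an absolute $\delta'>0$ such that, for large $k$ and $2\le r\le\delta'N$,
$$0<c_r\le c_0\binom Nr\tau^r\exp\Big(-\frac{r(r-1)}{10N}\Big).$$
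For $r>\delta'N$ and large $k$, the exponent in (7.4) is at most $-r^2/(200N)$. This proves Theorem 1. ∎
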